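\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hypothesis}[thm]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}

\title[A short proof of saturation from categoricity]{A short proof of saturation from categoricity in abstract elementary classes with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

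\begin{document}

\begin{abstract}
  We give a short proof of a theorem of Vasey:

  \begin{thm}\label{main}
    If an abstract elementary class $\K$ has amalgamation, has no maximal models, and is categorical in some $\lambda > \LS(\K)$, then its model of cardinality $\lambda$ is Galois-saturated.
  \end{thm}

  The proof consists of a count of types in Ehrenfeucht-Mostowski models, one application of Fodor's lemma, and a back and forth argument. It uses no splitting, symmetry, towers, or club guessing. It also gives the general form of the theorem, where categoricity is weakened to solvability and the structural hypotheses are made only below $\lambda$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\K$ be an abstract elementary class (AEC) as in Theorem \ref{main}. An argument going back to Morley \cite{morley} shows that $\K$ is stable below $\lambda$, and for regular $\lambda$ this already yields a saturated model of cardinality $\lambda$ \cite[Claim 1.7]{sh394}. For singular $\lambda$, the natural candidate is the union of a chain of smaller saturated models. The difficulty is that a small submodel of the union need not lie in any member of the chain. Baldwin \cite[Problem D.1.(2)]{baldwin} and Shelah \cite[Question IV.7.11]{shbook} asked about the singular case, and Vasey \cite{vasey} settled it using much of the superstability theory of AECs. We show directly that the natural candidate works.

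\subsection{Earlier work}
The proof in \cite{vasey} has five parts.

\begin{enumerate}
\item Splitting has local character below $\lambda$. This is the Shelah-Villaveces theorem \cite[Theorem 2.2.1]{shvi}, whose proof uses club guessing and was completed in \cite{bgvv}.
\item A failure of symmetry for splitting produces an order property \cite{vv}.
\item That order property can be lengthened, by extracting strict indiscernibles as in \cite[Claim 4.15]{sh394}, until it contradicts stability \cite[Theorem 3.4]{vasey}.
\item Symmetry gives uniqueness of limit models, through the theory of reduced and full towers \cite{vd-sym, gvv}.
\item Uniqueness of limit models makes unions of chains of saturated models saturated \cite{vd-union}.
\end{enumerate}

The theory of towers was later streamlined in \cite{spectrum}, but we know of no earlier proof of Theorem \ref{main} that bypasses this machinery. None of the five results is used here.

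\subsection{Description of the proof}
Every model of cardinality at most $\lambda$ embeds into the Ehrenfeucht-Mostowski (EM) model $\EM(\lambda)$. Its elements have the form $t(\bx)$, for a term $t$ and a finite increasing tuple $\bx$ of ordinals. The main observation (Lemma \ref{moving}) is that, for small $v \subseteq \lambda$, the type of $t(\bx)$ over $\EM(v)$ depends only on $t$ and on the coordinates of $\bx$ that \emph{belong} to $v$. The cuts that the other coordinates make in $v$ do not matter. So to find a second realization of a type, it is enough to make a finite set miss $v$. With Fodor's lemma, this shows that club many models in a resolution of a saturated model of cardinality $\chi^+$ are $\chi$-saturated (Theorem \ref{club}). A back and forth argument then copies one of these models around any given small submodel of the union of a chain of $\chi^+$-saturated models (Theorem \ref{chain}).

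Several of the ideas are borrowed. Contradicting stability with a linear order that has a small dense subset is the classical way to show that indiscernible sequences are indiscernible sets \cite{morley}, and it also ends the proof of \cite[Theorem 3.4]{vasey}. Placing a long chain of counterexamples inside an EM model and pressing down is the method of Shelah and Villaveces \cite{shvi, bgvv}. The back and forth is the usual one for limit models of equal length, and the use of limit models to study unions of chains is also standard, see \cite{vd-union}. In first-order logic, statements of the same shape as Lemma \ref{moving} occur in the work of Cohen and Shelah on representation over sets \cite{cosh, shrep}. What we add is that Lemma \ref{moving} lets the pressing down argument produce realizations of types, so that no independence relation is needed.\footnote{Finite supports and pressing down also appear in the recent preprint \cite{openai} on eventual categoricity. Its main theorem concerns cardinals above an unspecified threshold, and we do not use it.}

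\subsection{Solvability}
The strongest form of the theorem in \cite{vasey} is Corollary 4.11 there. It assumes amalgamation and no maximal models only below $\lambda$, and it covers solvable and semisolvable classes. We work in that generality and obtain all three of its clauses (Corollary \ref{final}). The other results of \cite{vasey}, such as symmetry and the downward transfer of solvability, are not reproved, apart from two by-products in Section \ref{applications}.

\subsection{Notes}
Besides the AEC axioms and Fodor's lemma, the proof relies on two textbook results of Shelah: EM models exist (Fact \ref{em}), and saturated models are model-homogeneous (Fact \ref{homog}). Everything in Section \ref{prelim} is classical, so an expert can read Hypothesis \ref{hyp} and go on to Section \ref{moving-sec}.

\section{Solvability and stability}\label{prelim}

We fix an AEC $\K$. Embeddings are $\K$-embeddings, and extensions, submodels, and chains of models refer to $\lea$. The universe of $M$ is $|M|$ and its cardinality is $\|M\|$. We use the coherence and chain axioms without comment.

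For $M \lea N$ and $a \in |N|$, the Galois type $\gtp(a/M; N)$ is the class of $(a, N)$ under the equivalence relation generated by identifying $(a, N)$ with $(f(a), N')$ whenever $f: N \to N'$ is an embedding fixing $M$ pointwise. The set of types over $M$ is $\gS(M)$. Directly from the definition, a type is unchanged when $N$ is extended, and equality of types is preserved by isomorphisms and by restriction to a submodel of $M$. For $\theta > \LS(\K)$, a model $N$ is \emph{$\theta$-saturated} if it realizes all types over its submodels of cardinality less than $\theta$. It is \emph{saturated} if it is $\|N\|$-saturated.

\begin{fact}[{\cite[Lemma II.1.14]{shbook}}]\label{homog}
  Suppose that $\theta > \LS(\K)$, $\K_{<\theta}$ has amalgamation, and $N$ is $\theta$-saturated. If $P \lea Q$, $\|P\| < \theta$, and $\|Q\| \le \theta$, then every embedding of $P$ into $N$ extends to an embedding of $Q$ into $N$.
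\end{fact}

This is usually stated for $\|Q\| < \theta$. The case $\|Q\| = \theta$ follows by writing $Q$ as the union of an increasing continuous chain of smaller models starting at $P$.

\begin{defin}
  An \emph{EM blueprint} $\Phi$ (see \cite[Definition IV.0.8]{shbook}; our blueprints always have a vocabulary of size at most $\LS(\K)$) assigns to each nonempty linear order $I$ a model $\EM(I) = \EM_{\tau(\K)}(I, \Phi)$ in $\K$. We need only the following properties.
  \begin{enumerate}
  \item Every element of $\EM(I)$ has the form $t(\bx)$, where $t$ is one of at most $\LS(\K)$ terms, each of a fixed finite arity, and $\bx$ is a strictly increasing tuple from $I$. Moreover $|I| \le \|\EM(I)\| \le |I| + \LS(\K)$.
  \item An order embedding $h: I \to J$ induces an embedding $t(\bx) \mapsto t(h(\bx))$ of $\EM(I)$ into $\EM(J)$. For $I \subseteq J$ this is an inclusion $\EM(I) \lea \EM(J)$.
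  \end{enumerate}
\end{defin}

\begin{fact}[{\cite[Claim IV.0.9]{shbook}}]\label{em}
  An AEC with arbitrarily large models has an EM blueprint.
\end{fact}

\begin{defin}[{\cite[Chapter IV]{shbook}, \cite[Definition 3.1]{vasey}}]
  Let $\lambda > \LS(\K)$.
  \begin{enumerate}
  \item A model $M \in \K_\lambda$ is \emph{universal} if every member of $\K_\lambda$ embeds into it.
  \item It is \emph{superlimit} if it is universal, has a proper extension, and is isomorphic to the union of any increasing continuous chain of copies of itself of limit length less than $\lambda^+$.
  \item $\K$ is \emph{solvable} (respectively \emph{semisolvable}) \emph{in $\lambda$} if, for some blueprint, $\EM(I)$ is superlimit (respectively universal) whenever $|I| = \lambda$.
  \end{enumerate}
\end{defin}

The following is assumed up to and including Theorem \ref{chain}.

\begin{hypothesis}\label{hyp} \
  \begin{enumerate}
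  \item $\lambda > \LS(\K)$, and $\K_{<\lambda}$ has amalgamation and no maximal models.
  \item A blueprint is fixed for which $\EM(\lambda)$ is universal.
  \end{enumerate}
\end{hypothesis}

By taking proper extensions repeatedly, we can extend any smaller model to one of cardinality $\lambda$. Hence \emph{every model of cardinality at most $\lambda$ embeds into $\EM(\lambda)$}.

The next lemma is Morley's argument, as adapted in \cite[Claim 1.7]{sh394}.

\begin{lem}\label{stable}
  Let $\LS(\K) \le \mu < \lambda$ and let $M \in \K_{\le \mu}$. Then:
  \begin{enumerate}
  \item $|\gS(M)| \le \mu$.
  \item $M$ has a saturated extension of cardinality $\mu^+$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By amalgamation and the L\"owenheim-Skolem-Tarski axiom, a type over a submodel of $N \in \K_{\le \mu}$ is realized in some extension of $N$ in $\K_{\le \mu}$. We use this in both parts.

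  (1) Otherwise, a chain of length $\mu^+$ gives an extension of $M$ of cardinality $\mu^+ \le \lambda$ realizing $\mu^+$ types over $M$. We may assume that this extension is a submodel of $\EM(\lambda)$. Choose $v \subseteq \lambda$ of cardinality $\mu$ with $M \lea \EM(v)$. If increasing tuples $\bx$ and $\by$ have the same order type over $v$, then the isomorphism $v \cup \bx \cong v \cup \by$ over $v$ shows that $t(\bx)$ and $t(\by)$ have the same type over $\EM(v)$. Since $v$ is well-ordered, it has only $\mu$ cuts, so there are only $\mu$ such order types. Thus $\EM(\lambda)$ realizes at most $\mu$ types over $M$, a contradiction.

  (2) Using (1), build a strictly increasing continuous chain $\seq{M_i : i < \mu^+}$ in $\K_{\le \mu}$ such that $M_0 = M$ and $M_{i+1}$ realizes all types over $M_i$. A submodel of the union of cardinality at most $\mu$ lies in some $M_i$, and each type over it extends to a type over $M_i$. So the union is saturated.
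\end{proof}

\section{Moving indices and pressing down}\label{moving-sec}

Stability allows an index to be moved past any part of the base without changing the type.

\begin{lem}\label{moving}
  Let $v \subseteq \lambda$ with $0 < |v| < \lambda$, let $t$ be an $n$-ary term, and let $\bx, \by$ be increasing $n$-tuples from $\lambda$. Suppose that for each $k < n$, either $x_k = y_k$ or neither $x_k$ nor $y_k$ is in $v$. Then
  \[
    \gtp(t(\bx) / \EM(v); \EM(\lambda)) = \gtp(t(\by) / \EM(v); \EM(\lambda)).
  \]
\end{lem}
\begin{proof}
  Assume $\bx \neq \by$, and let $k$ be least with $x_k \neq y_k$, say $x_k < y_k$. Replacing $y_k$ by $x_k$ in $\by$ gives an increasing tuple that differs from $\bx$ in fewer places. By induction, it is therefore enough to treat the case where $\bx$ and $\by$ differ only at $k$.

  Adding the common coordinates to $v$ preserves the hypothesis and strengthens the conclusion, so assume that they are in $v$. The points $x_k < y_k$ divide $v$ into three possibly empty pieces:
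  \[
    v_0 < x_k < v_1 < y_k < v_2.
  \]
  Write $s(z) := t(x_0, \ldots, x_{k-1}, z, x_{k+1}, \ldots, x_{n-1})$. As both tuples are increasing, the parameters of $s$ lie in $v_0 \cup v_2$. We must show that $s(x_k)$ and $s(y_k)$ have the same type over $\EM(v)$.

  Let $\mu := |v| + \LS(\K)$. Fix a linear order $L$ and $D \subseteq L$ such that $|D| \le \mu < |L|$ and any two points of $L \setminus D$ have a point of $D$ between them. (For $\kappa$ least with $2^\kappa > \mu$, take $L := {}^{\kappa}2$ ordered lexicographically, and let $D$ consist of the eventually zero sequences.) Form a linear order $J$ from $v_0 + L + v_2$ by replacing each $d \in D$ with a copy $v_1^d$ of $v_1$, and put
  \[
    w := v_0 \cup \bigcup_{d \in D} v_1^d \cup v_2.
  \]

  Since $\|\EM(w)\| \le \mu < |L \setminus D|$, Lemma \ref{stable}(1) gives $\eta < \nu$ in $L \setminus D$ such that $s(\eta)$ and $s(\nu)$ have the same type over $\EM(w)$ in $\EM(J)$. Pick $d \in D$ between $\eta$ and $\nu$. Let $h: v \cup \{x_k, y_k\} \to J$ be the order embedding that fixes $v_0 \cup v_2$, copies $v_1$ onto $v_1^d$, and sends $x_k, y_k$ to $\eta, \nu$. The induced embedding sends $s(x_k), s(y_k)$ to $s(\eta), s(\nu)$, and it maps $\EM(v)$ onto a submodel of $\EM(w)$. Restricting the equality of types to this submodel and pulling it back gives the result.
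\end{proof}

A \emph{resolution} of $N \in \K_{\chi^+}$ is an increasing continuous chain $\seq{N_\alpha : \alpha < \chi^+}$ in $\K_{\le \chi}$ with union $N$. The point of the next theorem is that it includes ordinals $\alpha$ of small cofinality.

\begin{thm}\label{club}
  Let $\LS(\K) < \chi < \lambda$, and let $\seq{N_\alpha : \alpha < \chi^+}$ be a resolution of a saturated $N \in \K_{\chi^+}$. Then $N_\alpha$ is $\chi$-saturated for all $\alpha$ in a club subset of $\chi^+$.
\end{thm}
\begin{proof}
  We may assume that $N \lea \EM(\lambda)$. Suppose that $S \subseteq \chi^+$ is a stationary set of limit ordinals $\alpha$ for which $N_\alpha$ is not $\chi$-saturated. For $\alpha \in S$, choose $A_\alpha \lea N_\alpha$ with $\|A_\alpha\| < \chi$ and $p_\alpha \in \gS(A_\alpha)$ not realized in $N_\alpha$. As $N$ is saturated, some $a_\alpha = t_\alpha(\bx^\alpha) \in |N|$ realizes $p_\alpha$. After intersecting $S$ with a club, we have $a_\alpha \in |N_\beta|$ whenever $\alpha < \beta$ are in $S$.

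  Choose an increasing continuous sequence $\seq{u_\alpha : \alpha < \chi^+}$ of subsets of $\lambda$ of cardinality $\chi$ such that $N_\alpha \lea \EM(u_\alpha)$ for all $\alpha$, and $\ran(\bx^\alpha) \subseteq u_{\alpha+1}$ for $\alpha \in S$. For $\alpha \in S$, record the coordinates of $\bx^\alpha$ that are already in $u_\alpha$:
  \[
    r_\alpha := \{(k, x^\alpha_k) : x^\alpha_k \in u_\alpha\}.
  \]
  This set is finite, so $r_\alpha \subseteq \omega \times u_\gamma$ for some $\gamma < \alpha$. By Fodor's lemma, a single $\gamma$ works for stationarily many $\alpha$. For these $\alpha$ there are only $\chi$ possible pairs $(t_\alpha, r_\alpha)$, so the pair is constant on some $S' \subseteq S$ of cardinality $\chi^+$.

  Take $\beta \in S'$ with $|S' \cap \beta| = \chi$. Take a nonempty $v \subseteq u_\beta$ with $|v| < \chi$ and $A_\beta \lea \EM(v)$. The sets $u_{\alpha+1} \setminus u_\alpha$ are pairwise disjoint, so there is $\alpha \in S' \cap \beta$ such that $u_{\alpha+1} \setminus u_\alpha$ misses $v$.

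  We compare $\bx^\alpha$ and $\bx^\beta$, using $r_\alpha = r_\beta$. If $x^\beta_k \in u_\beta$, then $x^\alpha_k = x^\beta_k$. If $x^\beta_k \notin u_\beta$, then $x^\alpha_k \in u_{\alpha+1} \setminus u_\alpha$, so neither of the two is in $v$. Since $t_\alpha = t_\beta$, Lemma \ref{moving} shows that $a_\alpha$ and $a_\beta$ have the same type over $\EM(v)$, hence over $A_\beta$. Thus $a_\alpha \in |N_\beta|$ realizes $p_\beta$, a contradiction.
\end{proof}

\section{Chains and saturation}

\begin{thm}\label{chain}
  Let $\LS(\K) < \chi < \lambda$. If $\seq{M_i : i < \delta}$ is an increasing chain of $\chi^+$-saturated models, then $M := \bigcup_{i < \delta} M_i$ is $\chi$-saturated.
\end{thm}
\begin{proof}
  Let $A \lea M$ with $\|A\| < \chi$. It is enough to find a $\chi$-saturated submodel of $M$ containing $A$. If $\delta$ is a successor or $\cf(\delta) > \chi$, then some $M_i$ will do. Passing to a cofinal subchain, we may thus assume that $\delta \le \chi$ is a limit ordinal.

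  Fix $P \lea M_0$ with $\|P\| \le \chi$. By Lemma \ref{stable}(2), $P$ has a saturated extension $N \in \K_{\chi^+}$. Fix a resolution $\seq{N_\alpha : \alpha < \chi^+}$ of $N$ and a club $C$ as in Theorem \ref{club}. We construct a strictly increasing sequence $\seq{\alpha_i : i < \delta}$ in $C$ and an increasing sequence of embeddings
  \[
    g_i : N_{\alpha_i} \to M_i \quad \text{with} \quad |A| \cap |M_i| \subseteq \ran(g_i).
  \]
  This suffices: $\alpha := \sup_{i < \delta} \alpha_i$ is in $C$, and $\bigcup_{i < \delta} g_i$ maps the $\chi$-saturated model $N_\alpha$ isomorphically onto a submodel of $M$ containing $A$.

  At stage $i$, let $f$ be the identity on $P$ if $i = 0$, and $\bigcup_{j < i} g_j$ otherwise. In both cases, $f$ embeds a submodel of $N$ of cardinality at most $\chi$ into $M_i$. Choose $Q \lea M_i$ of cardinality at most $\chi$ containing $\ran(f)$ and $|A| \cap |M_i|$. By Fact \ref{homog} for $N$, the map $f^{-1}$ extends to an embedding $h: Q \to N$. Choose $\alpha_i \in C$ above all earlier $\alpha_j$ with $h[Q] \lea N_{\alpha_i}$. By Fact \ref{homog} for $M_i$, the map $h^{-1}$ extends to an embedding $g_i : N_{\alpha_i} \to M_i$. Then $g_i$ extends $f$ and its range contains $Q$, as required.
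\end{proof}

We can now prove the theorem in its general form, with all hypotheses stated.

\begin{cor}\label{final}
  Suppose that $\lambda > \LS(\K)$ and that $\K_{<\lambda}$ has amalgamation and no maximal models.
  \begin{enumerate}
  \item If $\K$ is semisolvable in $\lambda$, then $\K_\lambda$ contains a saturated model.
  \item If $\K$ is semisolvable in $\lambda$, then every superlimit model in $\K_\lambda$ is saturated. In particular, for a blueprint witnessing solvability in $\lambda$, the model $\EM(I)$ is saturated whenever $|I| = \lambda$.
  \item If $\K$ is categorical in $\lambda$ and has arbitrarily large models, then every model in $\K_\lambda$ is saturated.
  \end{enumerate}
\end{cor}
\begin{proof}
  (1) Hypothesis \ref{hyp} holds. For successor $\lambda$, apply Lemma \ref{stable}(2). For limit $\lambda$, use that lemma to build an increasing chain of saturated models $M_\mu \in \K_{\mu^+}$, indexed by the cardinals $\mu \in [\LS(\K), \lambda)$. This can be done because the union of the models preceding $M_\mu$ has cardinality at most $\mu$. The union of the whole chain has cardinality $\lambda$. For each $\chi \in (\LS(\K), \lambda)$, it is $\chi$-saturated by Theorem \ref{chain} applied to the tail $\mu \ge \chi$. As $\lambda$ is a limit cardinal, it is saturated.

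  (2) We alternate two models, as in \cite{vasey}. Let $M \in \K_\lambda$ be superlimit, and let $N \in \K_\lambda$ be saturated. Since $M$ is universal, we may assume that $N \lea M$. Fact \ref{homog}, applied over a small submodel of $N$, shows that $M$ also embeds into $N$. So every copy of either model extends to a copy of the other.

  Given $\mu \in [\LS(\K), \lambda)$, build an increasing continuous chain $\seq{M_i : i \le \mu^+}$ of copies of $M$, with a copy of $N$ between $M_i$ and $M_{i+1}$ for each $i < \mu^+$. The definition of superlimit takes care of the limit stages. Any submodel of $M_{\mu^+}$ of cardinality at most $\mu$ lies in one of the copies of $N$. Hence $M \cong M_{\mu^+}$ is $\mu^+$-saturated. As $\mu$ was arbitrary, $M$ is saturated.

  (3) Fact \ref{em} gives a blueprint, and by categoricity it witnesses semisolvability in $\lambda$. By (1), some model in $\K_\lambda$ is saturated, so all of them are.
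\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The class $\K$ is nonempty and has no maximal models, so it has arbitrarily large models. Amalgamation and no maximal models pass to $\K_{<\lambda}$ by the L\"owenheim-Skolem-Tarski axiom. Now apply Corollary \ref{final}(3).
\end{proof}

\section{Applications}\label{applications}

Two consequences of \cite[Corollary 5.7]{vasey}, obtained there from symmetry, also follow from the argument above.

Recall that for $M \lea N$ in $\K_\chi$, the model $N$ is \emph{universal over $M$} if every extension of $M$ in $\K_\chi$ embeds into $N$ over $M$. For a limit ordinal $\delta < \chi^+$, a \emph{$(\chi, \delta)$-limit over $M$} is the union of an increasing continuous chain $\seq{M_i : i < \delta}$ in $\K_\chi$ with $M_0 = M$ and each $M_{i+1}$ universal over $M_i$. In this section only, we use two more standard facts about an AEC with amalgamation and stability in $\chi \ge \LS(\K)$. Every model in $\K_\chi$ has a universal extension \cite[Claim II.1.16]{shbook}, and two limits over the same model whose lengths have the same cofinality are isomorphic \cite[1.3.6]{shvi}.

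\begin{cor}
  Assume Hypothesis \ref{hyp}, and let $\LS(\K) < \chi < \lambda$.
  \begin{enumerate}
  \item Every limit model of cardinality $\chi$ is saturated.
  \item If $\chi$ is a limit cardinal, then the $\chi$-saturated models are closed under unions of increasing chains.
  \end{enumerate}
\end{cor}
\begin{proof}
  (1) Let $M$ be a $(\chi, \delta)$-limit over $N_0$. Build an increasing continuous chain $\seq{N_\alpha : \alpha < \chi^+}$ in $\K_\chi$ with each $N_{\alpha+1}$ universal over $N_\alpha$. As in Lemma \ref{stable}(2), its union is saturated of cardinality $\chi^+$. By Theorem \ref{club}, $N_\alpha$ is saturated for some $\alpha$ with $\cf(\alpha) = \cf(\delta)$, and $M \cong N_\alpha$.

  (2) Apply Theorem \ref{chain} to each cardinal in $(\LS(\K), \chi)$.
\end{proof}

\end{document}
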